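# Expressive completeness of metric temporal logic by quantifier elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hunter proved that metric temporal logic with constants from an additive group $K\subseteq\mathbb R$ is as expressive as the corresponding first-order logic if and only if $K$ is dense. We give a short, self-contained proof. It eliminates quantifiers in favour of statements of the form "$A_1,\dots,A_n$ occur in this order between $x$ and $y$". These statements commute with translations, so the metric matters only when $y=x+c$, and that case is elementary. The proof uses no separation theorem and no composition theorem. It does not assume Kamp's theorem, whose real-line case it reproves. The same argument gives Hunter's second theorem, on counting modalities.

## 1. Introduction

Let $K$ be an additive subgroup of $\mathbb R$. Write $\mathrm{FO}_K$ for monadic first-order logic over $(\mathbb R,<,(+c)_{c\in K})$, and $\mathrm{MTL}_K$ for metric temporal logic with constants from $K$. Following [8], call $K$ *dense* if between any two distinct elements of $K$ lies a third. In particular, $\{0\}$ is dense. We prove both main theorems of Hunter [8], for arbitrary signals.

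**Theorem 1.** $\mathrm{MTL}_K$ and $\mathrm{FO}_K$ have the same expressive power if and only if $K$ is dense.

**Theorem 2.** $\mathrm{MTL}_{\mathbb Z}$ with counting modalities and $\mathrm{FO}_{\mathbb Z}$ have the same expressive power.

### Previous results

The case $K=\{0\}$ of Theorem 1 is Kamp's theorem [10], of which Rabinovich [11] gave a simple proof. The case $K=\mathbb Z$ is due to Hirshfeld and Rabinovich [5], and the case $K=\mathbb Q$ to Hunter, Ouaknine and Worrell [9].

The only proof of the general theorem that we know is Hunter's, which extends [9]. Its positive direction has four stages.

1. Bounded formulas are rewritten as "hierarchical interval formulas", in order to remove the functions $+c$ from bound variables.
2. The composition method, Kamp's theorem and the normal form of Gabbay, Pnueli, Shelah and Stavi [3] reduce these to decomposition formulas, which are translated using a fine grid.
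3. A syntactic separation theorem for MTL is adapted from [9]. It rests on a system of rewriting rules and on the separation theorem for temporal logic over Dedekind-complete orders.
4. An induction on quantifier depth uses separation to pass from bounded to arbitrary formulas.

Hunter's proof of Theorem 2 also uses the characterisation of the logic Q2MLO in [4]. The later analogue for timed words [7] again proceeds through bounded formulas and separation.

### What is new

The contribution is the proof, which has three steps.

- Boolean combinations of unary temporal formulas and statements "the word $w$ occurs in $(x,y)$" are closed under quantification (Proposition 3).
- This remains true in the presence of the functions $+c$, provided "$w$ occurs in $(x,x+c)$" is temporally definable (Proposition 4).
- That statement is definable when $K$ is dense (Lemma 5).

Stages 1, 3 and 4 above are replaced by four translation identities and a structural induction. Bounded and unbounded formulas are never distinguished. Of stage 2 only the grid remains, and it is applied to plain words. No external theorem is used.

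Several ingredients are borrowed, and all are proved here.

- Lemmas 1 and 2 use devices from Rabinovich [11, Sections 3 and 5], whose chain formulas go back to [3].
- Treating lower and upper bounds in pairs comes from Simon's quantifier elimination for monotone relations [12, Proposition 4.1]. Fortin [2] uses a related method that also covers translations. Neither result gives MTL formulas: Simon takes all definable unary and monotone relations as primitive, and Fortin translates into a dynamic logic.
- The grid argument comes from [1, 9, 8]. See also [6] for its use on words.
- The periodic signals in the negative direction are those of [5]. That counting can express the occurrence of a word in a unit interval is due to [4].

## 2. Definitions

A *signal* assigns an arbitrary subset of $\mathbb R$ to each proposition $P$.

Formulas of $\mathrm{FO}_K$ are built from atoms $P(s)$ and $s<t$ by Boolean connectives and quantification over $\mathbb R$. Terms have the form $x+c$, with $x$ a variable and $c\in K$.

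Formulas of $\mathrm{MTL}_K$ are built from $\top$ and propositions by Boolean connectives and the operators $\mathsf U_I$ and $\mathsf S_I$. Here $I\subseteq(0,\infty)$ is an interval, possibly a singleton, with endpoints in $K\cup\{\infty\}$. The formula $B\,\mathsf U_I\,A$ holds at $x$ if there is $y$ with $y-x\in I$ such that $A$ holds at $y$ and $B$ holds throughout $(x,y)$. The operator $\mathsf S_I$ is its mirror image. We omit $I$ when $I=(0,\infty)$, and put $\Diamond_I A=\top\,\mathsf U_I\,A$ and $\Diamond^-_I A=\top\,\mathsf S_I\,A$.

The *counting modalities* $\mathsf C_nA$ and $\overline{\mathsf C}_nA$ hold at $x$ if $A$ holds at $n$ or more points of $(x,x+1)$ and of $(x-1,x)$, respectively.

Formulas are *equivalent*, written $\equiv$, if they agree on all signals and all values of their variables. "The same expressive power" refers to first-order formulas with one free variable. The definitions above translate temporal formulas into first-order ones, so only the converse is at issue.

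A *predicate* is a formula of $\mathrm{MTL}_K$, or in Section 6 of $\mathrm{MTL}_{\mathbb Z}$ with counting. We use predicates as unary atoms $A(x)$ in first-order formulas. For a word $w=A_1\cdots A_n$ of predicates and a predicate $B$, put

$$\langle w\rangle(x,y):=\exists z_1\dots z_n\Big(x<z_1<\dots<z_n<y\ \wedge\ \bigwedge_i A_i(z_i)\Big),$$

$$[B]\,(x,y):=\forall z\,\big(x<z<y\to B(z)\big).$$

For the empty word $\lambda$, the formula $\langle\lambda\rangle(x,y)$ is $x<y$. We need two classes of formulas, in both of which all arguments are variables.

- A *word formula* is a Boolean combination of formulas $A(x)$ and $\langle w\rangle(x,y)$.
- An *existential formula* is built from formulas $x<y$, $x=y$, $A(x)$ and $[B]\,(x,y)$ using only $\wedge$, $\vee$ and $\exists$.

The notation $\varphi(x_1,\dots,x_k)$ always has $k\ge1$ and allows dummy variables. We say that a formula *is* a predicate, a word formula or existential if it is equivalent to one in the same variables.

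## 3. Eliminating a quantifier

This section does not involve the metric. It uses only that predicates are closed under Boolean connectives, $\mathsf U$ and $\mathsf S$.

**Lemma 1.**

(a) Every existential formula $\rho(x)$ is a predicate.

(b) Let $\rho(x,y)$ be existential and upward closed in $y$, meaning that $\rho(x,y)$ and $y\le y'$ imply $\rho(x,y')$. Then $x<y\wedge\rho(x,y)$ is a word formula.

*Proof.* Start from $\rho(x)$ in (a), and from $x<y\wedge\rho(x,y)$ in (b). Move the quantifiers to the front and take a disjunctive normal form. Split into cases according to the order of all the variables, identifying those that are equal.

In the case $z_0<\dots<z_m$, the order atoms have known truth values. An atom $[B]\,(z_i,z_j)$ is true if $j\le i$. Otherwise it says that $B$ holds at the variables, and on the gaps, between $z_i$ and $z_j$. We therefore obtain a finite disjunction of *chains*

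$$z_0<\dots<z_m\ \wedge\ \bigwedge_{i=0}^m A_i(z_i)\ \wedge\ \bigwedge_{i=1}^m [B_i]\,(z_{i-1},z_i),$$

in which all variables except the original free ones are existentially quantified.

If $z_m$ is quantified, delete it and replace $A_{m-1}$ by $A_{m-1}\wedge(B_m\,\mathsf U\,A_m)$. If $z_0$ is quantified, delete it and replace $A_1$ by $A_1\wedge(B_1\,\mathsf S\,A_0)$. Repeat until both ends are free. This proves (a).

In (b) we are left with chains $\pi(x,y)$ in which $z_0=x$, $z_m=y$ and $m\ge1$. For each such chain put

$$F_m=A_m,\qquad F_{i-1}=A_{i-1}\wedge(B_i\,\mathsf U\,F_i),$$

$$\pi'(x,y)=F_0(x)\wedge\langle F_1\cdots F_{m-1}\rangle(x,y)\wedge F_m(y).$$

Then $\pi$ implies $\pi'$, and $\pi'$ implies $x<y$. We show that $\pi'$ implies $\rho$. The disjunction of the $\pi'$ is then the required word formula.

Suppose $x=z_0<\dots<z_m=y$ and $F_i(z_i)$ for all $i$. We construct $x=t_0<\dots<t_m$ with $t_i\le z_i$, $F_i(t_i)$ and $[B_i]\,(t_{i-1},t_i)$. Since $F_{i-1}$ holds at $t_{i-1}$, there is $s>t_{i-1}$ with $F_i(s)$ and $[B_i]\,(t_{i-1},s)$. Both $s$ and $z_i$ exceed $t_{i-1}$ and satisfy $F_i$, so we may take $t_i=\min(s,z_i)$.

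The points $t_i$ witness $\pi(x,t_m)$, so $\rho(x,t_m)$ holds. As $t_m\le y$, so does $\rho(x,y)$. ∎

Consider functions $f:\mathbb R\to\mathbb R\cup\{\pm\infty\}$ that depend on the signal. Call $f$ *tame* if it is nondecreasing and the three statements $f(x)=u$ (with $u$ a real variable), $f(x)=+\infty$ and $f(x)=-\infty$ are existential. The constant functions $\pm\infty$ are tame.

**Lemma 2.** For every word $w$ there are tame functions $f_w$ and $g_w$ such that

$$\langle w\rangle(x,y)\ \equiv\ f_w(x)<y\ \equiv\ x<g_w(y).$$

*Proof.* Match $w$ greedily. With $\inf\emptyset=+\infty$, put

$$f_\lambda(x)=x,\qquad f_{wA}(x)=\inf\{z>f_w(x):A(z)\}.$$

These functions are nondecreasing. We have $f_{wA}(x)<y$ if and only if $A$ holds at some $z$ with $f_w(x)<z<y$. By induction, this is equivalent to $\langle wA\rangle(x,y)$.

The predicate $\operatorname{Lim}A=\neg((\neg A)\,\mathsf U\,\top)$ says that $A$ holds arbitrarily soon in the strict future. For real $t$ and $u$, the equation $u=\inf\{z>t:A(z)\}$ is equivalent to

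$$t\le u\ \wedge\ [\neg A]\,(t,u)\ \wedge\ \big((t<u\wedge A(u))\vee(\operatorname{Lim}A)(u)\big).$$

Hence $f_w(x)=u$ is existential, by induction on $w$. The statement $f_w(x)=-\infty$ is false. The statement $f_w(x)=+\infty$ is the negation of $\exists u\,(f_w(x)=u)$, so it is a predicate by Lemma 1(a).

The mirror argument applies to $g_\lambda(y)=y$ and $g_{Aw}(y)=\sup\{z<g_w(y):A(z)\}$. ∎

**Proposition 3.** If $\varphi(x_1,\dots,x_k,z)$ is a word formula, then $\exists z\,\varphi$ is a word formula in $x_1,\dots,x_k$.

*Proof.* By disjunctive normal form, we may assume that $\varphi$ is a conjunction of literals, all involving $z$. Replace each atom $\langle w\rangle(z,z)$ by false, and merge the unary literals into one predicate $A(z)$. By Lemma 2, every other literal is a lower or an upper bound on $z$:

$$\begin{aligned}
\langle w\rangle(x_i,z)&\equiv f_w(x_i)<z, &\qquad \neg\langle w\rangle(x_i,z)&\equiv z\le f_w(x_i),\\
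\neg\langle w\rangle(z,x_i)&\equiv g_w(x_i)\le z, &\qquad \langle w\rangle(z,x_i)&\equiv z<g_w(x_i).
\end{aligned}$$

Add the trivial bounds $-\infty<z$ and $z<+\infty$, regarding $\pm\infty$ as functions of $x_1$. For any signal and any values of the $x_i$, one of the lower bounds $\alpha$ implies all the other lower bounds. The same holds for the upper bounds $\beta$. Therefore

$$\exists z\,\varphi\ \equiv\ \bigwedge_{\alpha,\beta}\exists z\,\big(\alpha\wedge A(z)\wedge\beta\big).$$

It suffices to treat one conjunct. It is obtained, by renaming and possibly identifying variables, from a formula

$$\rho(x,y)=\exists z\,\big(\ell(x)\prec_1 z\prec_2 r(y)\ \wedge\ A(z)\big),$$

where $\ell$ and $r$ are tame and each $\prec_i$ is $<$ or $\le$. This formula says that $A$ meets an interval $J\subseteq\mathbb R$ with endpoints $\ell(x)$ and $r(y)$.

*Both $\rho$ and $\neg\rho$ are existential.* Take a disjunction over whether each endpoint is $-\infty$, $+\infty$ or real, and name the real endpoints by existentially quantified variables $u$ and $v$. These case conditions are existential by tameness. In each case "$A$ meets $J$" is existential as it stands. If both endpoints are real, "$A$ misses $J$" is

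$$[\neg A]\,(u,v)\ \wedge\ \big(u\notin J\vee\neg A(u)\big)\ \wedge\ \big(v\notin J\vee\neg A(v)\big).$$

This is existential, since $u\notin J$ and $v\notin J$ depend only on the order of $u$ and $v$. If an endpoint is infinite, "$A$ meets $J$" has only one variable: the other endpoint, or $x$ as a dummy. By Lemma 1(a) it is then a predicate, and so is its negation.

Since $\ell$ and $r$ are nondecreasing, $\rho$ is upward closed in $y$, and $\neg\rho$ is upward closed in $x$. By Lemma 1, each of

$$\rho_1=\big(x<y\wedge\rho(x,y)\big),\qquad \rho_2=\rho(x,x),\qquad \rho_3=\big(y<x\wedge\neg\rho(x,y)\big)$$

is a word formula. Hence so is $\rho\equiv\rho_1\vee(x=y\wedge\rho_2)\vee(y<x\wedge\neg\rho_3)$. ∎

## 4. Adding the metric

For a predicate $A$ and $c\in K$, let $A^c$ be $\Diamond_{\{c\}}A$, $A$ or $\Diamond^-_{\{-c\}}A$, according as $c$ is positive, zero or negative. Then $A^c(x)\equiv A(x+c)$. For a word $w$, define $w^c$ letter by letter.

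**Proposition 4.** Suppose that

> **(W)** for every word $w$ and every positive $c\in K$, the formula $\langle w\rangle(x,x+c)$ is a predicate.

Then every $\mathrm{FO}_K$ formula $\varphi(x)$ is a predicate.

*Proof.* We show by structural induction that every $\mathrm{FO}_K$ formula $\varphi(x_1,\dots,x_k)$ is equivalent to a Boolean combination of atoms $A(s)$ and $\langle w\rangle(s,t)$, where $s$ and $t$ are *terms* in $x_1,\dots,x_k$. Atomic formulas and Boolean connectives are immediate.

Consider $\exists z\,\psi$, where $\psi(x_1,\dots,x_k,z)$ already has this form. Rewrite the atoms containing $z$ as follows, where $t$ is a term without $z$:

$$\begin{aligned}
A(z+c)&\equiv A^c(z),\\
\langle w\rangle(z+c,\,t)&\equiv\langle w^c\rangle(z,\,t-c),\\
\langle w\rangle(t,\,z+c)&\equiv\langle w^c\rangle(t-c,\,z),\\
\langle w\rangle(z+c,\,z+d)&\equiv\langle w^c\rangle(z,\,z+(d-c)).
\end{aligned}$$

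The last formula is a predicate of $z$: it is false if $d\le c$, and (W) applies otherwise. After this rewriting, no constant is added to $z$ anywhere. Replace the terms without $z$ by fresh variables, eliminate $\exists z$ by Proposition 3, and substitute the terms back. This completes the induction.

When there is only one free variable, the first and last identities turn every atom into a predicate of that variable. ∎

For $K=\{0\}$, condition (W) is vacuous, so we have already proved Kamp's theorem over $\mathbb R$.

## 5. Proof of Theorem 1

### Dense groups

An occurrence of a word can be cut at any intermediate point. That is, for $0<d<c$ in $K$, the formula $\langle w\rangle(x,x+c)$ is equivalent to the disjunction of its *splittings at $d$*:

$$\begin{aligned}
&\langle p\rangle(x,x+d)\wedge\langle q^d\rangle(x,x+c-d) &&\text{for } w=pq,\\
&\langle p\rangle(x,x+d)\wedge A^d(x)\wedge\langle q^d\rangle(x,x+c-d) &&\text{for } w=pAq.
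\end{aligned}$$

Here $p$ and $q$ may be empty.

**Lemma 5.** If $K$ is dense, then (W) holds.

*Proof.* We use induction on the length $n$ of $w=A_1\cdots A_n$, for all positive $c\in K$ at once. For $n=0$ take $\top$.

For $n\ge1$, choose $\varepsilon\in K$ with $0<2n\varepsilon<c$. This is possible because for every positive $a\in K$ there is $b\in K\cap(0,a)$, and then $\min(b,a-b)\le a/2$. Let $D$ be the finite set of integer multiples of $\varepsilon$ in $(0,c)$. Put

$$\begin{aligned}
F&=A_1\wedge\Diamond_{(0,\varepsilon)}\big(A_2\wedge\dots\wedge\Diamond_{(0,\varepsilon)}A_n\big),\\
G&=A_n\wedge\Diamond^-_{(0,\varepsilon)}\big(A_{n-1}\wedge\dots\wedge\Diamond^-_{(0,\varepsilon)}A_1\big),
\end{aligned}$$

with the diamonds nested. Thus $F$ marks the first point, and $G$ the last point, of an occurrence of $w$ whose steps are all shorter than $\varepsilon$.

We claim that $\langle w\rangle(x,x+c)$ is equivalent to the disjunction of

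1. all splittings at points $d\in D$ in which both $p$ and $q$ are shorter than $w$, and
2. the predicate $\Diamond_{(0,\,c-n\varepsilon)}F\ \vee\ \Diamond_{(n\varepsilon,\,c)}G$, evaluated at $x$.

The formulas in (1) are predicates by induction, so the claim proves the lemma.

Each disjunct implies $\langle w\rangle(x,x+c)$. For (2), this is because the occurrence described by $F$ or $G$ spans less than $n\varepsilon$, and so stays inside $(x,x+c)$.

Conversely, let $z_1<\dots<z_n$ be an occurrence of $w$ in $(x,x+c)$. If $z_1\le x+d\le z_n$ for some $d\in D$, then a splitting in (1) holds. Otherwise $z_n-z_1<\varepsilon$, so $F(z_1)$ and $G(z_n)$ hold. Since $n\varepsilon<c-n\varepsilon$, we have $z_1<x+c-n\varepsilon$ or $z_n>x+n\varepsilon$. Hence (2) holds. ∎

Proposition 4 and Lemma 5 prove the "if" direction.

### Non-dense groups

If $a<b$ are elements of $K$ with none between them, then $b-a$ is the least positive element of $K$. Division with remainder gives $K=(b-a)\mathbb Z$. Rescaling time, we may assume $K=\mathbb Z$.

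For $k=2,3$, let $\sigma_k$ be the signal in which $P$ holds exactly on $\frac1k\mathbb Z$ and all other propositions are false. We claim that every $\mathrm{MTL}_{\mathbb Z}$ formula agrees on these signals with one of $\bot,\top,P,\neg P$, *the same one for both signals*.

Atoms and Boolean connectives are clear, and $\mathsf S_I$ is symmetric to $\mathsf U_I$. By induction it remains to consider $B\,\mathsf U_I\,A$ with $A$ and $B$ among the four formulas. This is $\bot$ if $I=\emptyset$, if $A=\bot$, or if $B\in\{\bot,P\}$. Otherwise there are three cases.

- **$B=\top$ and $I$ is a singleton.** The formula agrees with $A$, since both signals have period $1$.
- **$B=\top$ and $I$ is not a singleton.** The formula is $\top$, since $I$ contains an open unit interval and every open unit interval meets $A$.
- **$B=\neg P$.** Let $x'$ be the first $P$-point after $x$, so that $x'\le x+\frac12$. The points $y>x$ with $B$ true throughout $(x,y)$ form the interval $(x,x']$, which meets $A$. So the formula is $\top$ if $(0,1)\subseteq I$. Otherwise $I\subseteq[1,\infty)$ and the formula is $\bot$.

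This proves the claim. As $P$ holds at $0$ in both signals, no $\mathrm{MTL}_{\mathbb Z}$ formula distinguishes them at $0$. But the $\mathrm{FO}_{\mathbb Z}$ formula $\langle PP\rangle(x,x+1)$ is false at $0$ in $\sigma_2$ and true at $0$ in $\sigma_3$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Now let $K=\mathbb Z$ and allow counting modalities in predicates. Sections 3 and 4 apply unchanged, so it suffices to verify (W). Splitting at $d=1$ and induction on $c$ reduce this to the case $c=1$.

Let $w=A_1\cdots A_n$ and $f=f_w$. By Lemma 2 we must express $f(x)<x+1$. The formula $Q(u)=\exists t\,(f(t)=u)$ is a predicate by Lemma 1(a).

*If $f(x)$ is finite, then $(x,f(x)]$ contains at most $n$ points of $Q$.* Indeed, let $u=f(t)$ be such a point. We may assume $t\le x$, because $t>x$ forces $u=f(x)$ by monotonicity. Put $t_i=f_{A_1\cdots A_i}(t)$. Since $t_0\le x<t_n$, there is an $i\in\{1,\dots,n\}$ with $t_{i-1}\le x<t_i$. Then $A_i$ fails throughout $(t_{i-1},x]$, so $t_i=f_{A_i}(x)$. Hence $u=f_{A_i\cdots A_n}(x)$, which leaves at most $n$ possibilities for $u$.

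Consequently, $f(x)$ is finite if and only if it is either $x$ or the $j$-th point of $Q$ after $x$ for some $j\le n$. These alternatives are expressed, for $0\le j\le n$, by

$$E_j(x)=\exists u_0\dots u_j\Big(x=u_0<\dots<u_j\ \wedge\ f(x)=u_j\ \wedge\ \bigwedge_{i=1}^j\big(Q(u_i)\wedge[\neg Q]\,(u_{i-1},u_i)\big)\Big).$$

Each $E_j$ is a predicate by Lemma 1(a). When $E_j(x)$ holds, $f(x)<x+1$ if and only if $(x,x+1)$ contains at least $j$ points of $Q$. Thus $\langle w\rangle(x,x+1)$ is equivalent to the predicate

$$E_0\ \vee\ \bigvee_{j=1}^n\big(E_j\wedge\mathsf C_jQ\big).$$

So (W) holds, and Proposition 4 gives Theorem 2. ∎

## References

1. P. Bouyer, F. Chevalier and N. Markey. On the expressiveness of TPTL and MTL. *FSTTCS*, 2005.
2. M. Fortin. FO = FO³ for linear orders with monotone binary relations. *ICALP*, 2019. arXiv:1904.00189.
3. D. Gabbay, A. Pnueli, S. Shelah and J. Stavi. On the temporal analysis of fairness. *POPL*, 1980.
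4. Y. Hirshfeld and A. Rabinovich. An expressive temporal logic for real time. *MFCS*, 2006.
5. Y. Hirshfeld and A. Rabinovich. Expressiveness of metric modalities for continuous time. *Logical Methods in Computer Science* 3(1:3), 2007.
6. H.-M. Ho and K. Madnani. When do you start counting? Revisiting counting and Pnueli modalities in timed logics. *DCM*, 2023. arXiv:2410.00539.
7. H.-M. Ho, J. Ouaknine and J. Worrell. On the expressiveness and monitoring of metric temporal logic. *Logical Methods in Computer Science* 15(2:13), 2019.
8. P. Hunter. When is metric temporal logic expressively complete? *CSL*, 2013. arXiv:1209.0516.
9. P. Hunter, J. Ouaknine and J. Worrell. Expressive completeness for metric temporal logic. *LICS*, 2013. arXiv:1208.4993.
10. H. Kamp. *Tense Logic and the Theory of Linear Order*. PhD thesis, UCLA, 1968.
11. A. Rabinovich. A proof of Kamp's theorem. *Logical Methods in Computer Science* 10(1:14), 2014.
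12. P. Simon. On dp-minimal ordered structures. *Journal of Symbolic Logic* 76(2), 2011. arXiv:0909.4242.
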